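\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{coro}{Corollary}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bint}{\int\mathrm d\chi\ }
\newcommand{\head}[1]{\medskip\noindent{\bf #1 :}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\title{Clifford Products and Theorems of the Matrix-Tree Type in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Abdesselam's hyperpfaffian-cactus theorem is the genus zero term
of an identity valid in every genus. This identity allows pieces of any
cardinality, tensors with no symmetry and any number of roots. It expresses a
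Berezin integral as a signed sum over factorizations of permutations. For
$3$-cycles with arbitrary weights, the sum over all genera is the Pfaffian of
Masbaum and Vaintrob times an explicit series, and we prove that longer cycles
admit no such factorization. We also obtain an all minors matrix-tree theorem
in every genus, and prove a positivity conjecture of Burman and Zvonkine. The
main tool is the Clifford deformation of the Grassmann product.
\end{abstract}

\section{Introduction}

The matrix-tree theorem computes the generating polynomial of the spanning
trees of a graph as a determinant. Two of its extensions concern us here.

The first replaces graphs by hypergraphs. Masbaum and Vaintrob~\cite{MV} found
a Pfaffian which lists, with signs, the spanning trees of a $3$-uniform
hypergraph. Other proofs are in~\cite{HR,BPT}, an expansion of the principal
sub-Pfaffians is in~\cite{dT}, and the signs are studied in~\cite{GdM}.
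Abdesselam's hyperpfaffian-cactus theorem~\cite[Theorem 2]{Ab} uses a Berezin
integral to do the same for cacti, that is, hypertrees. It assumes that the
pieces have odd cardinality, that their weights are completely antisymmetric
tensors, and that there is one root. Its author asked what happens without the
first two hypotheses, and proposed the symmetric group as a guide. Caracciolo,
Sokal and Sportiello~\cite{CSS} later used two Grassmann variables per vertex
to obtain sign-free formulas for hyperforests with pieces of any size. Their
Appendix B also treats oriented pieces.

The second extension raises the genus. A tree with ordered edges is a shortest
factorization of a long cycle into transpositions, and longer factorizations
are graphs drawn with one face on a surface. Burman and Zvonkine~\cite{BZ}
proved that the weighted sum over all of them is the Kirchhoff polynomial times
an explicit determinant. See also Alon and Kozma~\cite{AK}, and Chapuy and
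Douvropoulos~\cite{CD} for reflection groups. Burman and Kulishov~\cite{BK}
suggested that there should be a version of this theory for $3$-graphs,
$4$-graphs and so on.

We combine the two extensions. We keep the integrand of~\cite{Ab}, but compute
its exponential with a Clifford product depending on a parameter $\hbar$. The
coefficient of $\hbar^g$ then enumerates, with explicit signs, the one-face
objects of genus $g$, and the cacti are the case $g=0$.

Section 2 collects the algebra we need. Section 3 proves the main identity,
Theorem 1, which has none of the three hypotheses above. Its genus zero case
answers both questions of~\cite{Ab}; that case is the easier part, and is a
signed counterpart of~\cite{CSS}. Section 4 treats closed forms. Theorem 2
extends the Pfaffian-tree theorem to every genus and every principal minor, for
weights that need not be antisymmetric, and Proposition 3 shows that its
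product form fails for every cardinality $k\ge4$. Theorem 3 gives a single
Pfaffian, free of cancellations, for mixed pieces of cardinality $2$ and $3$.
Section 5 extends the formula of~\cite{BZ} to all minors. It also proves the
positivity conjecture stated in~\cite{BZ}, for which we know of no earlier
proof.

Several ingredients are classical. The use of differences $\chi_a-\chi_b$ to
eliminate cycles comes from~\cite{Ab}, where it is traced to Brydges. In a
Clifford algebra these differences generate Schur's double cover of the
symmetric group~\cite{Sc}, and the vanishing statement of Theorem 1 for one
root is close to his evaluation of the basic spin character. The same cover
underlies spin Hurwitz numbers~\cite{Gu,ABDKS}, where the weights depend only
on cycle types, whereas here each cycle has its own weight. Proposition 1 is a
standard Gaussian formula, see~\cite{MQ}. Two limitations should be noted. The
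sums of Sections 3 and 4 are signed, and counting without signs is \#P-complete
already for $3$-uniform trees~\cite{GdM}. Also, Section 5 requires symmetric
edge weights, so it does not lift the nonsymmetric Theorem 1 of~\cite{Ab} to
higher genus.

\section{Grassmann-Berezin calculus and its Clifford deformation}

Let $R=R_0\oplus R_1$ be a supercommutative $\mathbb Q$-algebra: the even part
$R_0$ is central, and elements of the odd part $R_1$ anticommute. The case
$R_1=0$ is allowed. We obtain $R[\chi]$ by adjoining odd generators
$\chi_1,\dots,\chi_n$, and we write $\partial_a$ for the left derivative with
respect to $\chi_a$. For a sequence $u$ of distinct elements of
$[n]=\{1,\dots,n\}$, let $\chi_u$ be the product of the corresponding
generators in that order. Subsets are read in increasing order.

Each $f\in R[\chi]$ has a unique expansion $f=\sum_S\chi_Sf_S$ with $f_S\in R$,
and its Berezin integral is $\bint f=f_{[n]}$. If $I\subset[n]$ has $p$
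elements with sum $\Sigma I$, then
\begin{equation}\label{kappa}
\bint\chi_If=\kappa_I\,f_{I^c},\qquad \kappa_I=(-1)^{\Sigma I-p(p+1)/2}.
\end{equation}
A linear substitution of the generators multiplies the integral by its
determinant. For a skew-symmetric matrix $A$ over $R_0$,
\begin{equation}\label{pf}
\exp\bigl(\tfrac12\chi A\chi\bigr)=\sum_S\chi_S\Pf(A_S),
\end{equation}
where $A_S$ is the principal submatrix on $S$, and Pfaffians of odd size are
zero.

Now fix $q_1,\dots,q_n\in R_0$. The operators $\gamma_a=\chi_a+q_a\partial_a$
satisfy $\gamma_a\gamma_b+\gamma_b\gamma_a=2q_a\delta_{ab}$. Hence the
operators $\sum_S\gamma_Sf_S$ form an algebra, and applying them to $1$
identifies this algebra with $R[\chi]$. We denote the resulting associative
product by $*$. Juxtaposition always means the Grassmann product, which is the
case $q_a=0$.

Put $\langle\chi_a,\chi_b\rangle=q_a\delta_{ab}$. For a linear form $v$ with
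even coefficients we have $v*f=vf+\iota_vf$, where $\iota_v$ is the odd
derivation with $\iota_v\chi_a=\langle v,\chi_a\rangle$. Consequently $f*f'=ff'$
if $f$ and $f'$ are polynomials in two mutually orthogonal families of linear
forms. In general $f*f'$ and $ff'$ differ by terms of lower degree. Unless
stated otherwise we take
\[
q_a=-\hbar/2\quad\text{for all }a,\qquad \hbar\in R_0,
\]
and we write $\exp_*(tH)=\sum_mt^mH^{*m}/m!$, a formal series in $t$. Square
roots of series always have constant term $1$.

\begin{prop}
Let $\La$ be skew-symmetric over $R_0$, and let
$T=\frac2\hbar\tanh(\hbar t\La/2)$, a series which involves no negative power
of $\hbar$. Then
\[
\exp_*\bigl(\tfrac t2\chi\La\chi\bigr)
=\det\nolimits^{1/2}\cosh(\hbar t\La/2)\ \exp\bigl(\tfrac12\chi T\chi\bigr).
\]
\end{prop}

\head{Proof} Put $q=-\hbar/2$, $E=\exp(\frac12\chi T\chi)$ and $v=(1+qT)\chi$.
From $\partial_aE=(T\chi)_aE$ we get $\gamma_bE=v_bE$, and then
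$\gamma_a\gamma_bE=(v_av_b+q(1+qT)_{ba})E$. Therefore
\[
\bigl(\tfrac12\chi\La\chi\bigr)*E
=\Bigl(\tfrac12\chi\La(1-q^2T^2)\chi+\tfrac12q^2\tr(\La T)\Bigr)E .
\]
The $t$-derivative of $T$ is $\La(1-q^2T^2)$, and the logarithmic derivative of
$\det^{1/2}\cosh(qt\La)$ is $\frac12q^2\tr(\La T)$. So both sides of the claim
solve $F'=(\frac12\chi\La\chi)*F$ with $F(0)=1$. \eop

\begin{prop}
{\bf Wick's formula :} For arbitrary $q_a$, linear forms $v_1,\dots,v_M$ with
even coefficients, and $\eta_1,\dots,\eta_M\in R_1$,
\[
(1+\eta_1v_1)*\cdots*(1+\eta_Mv_M)
=\exp\Bigl(\sum_e\eta_ev_e-\sum_{e<f}\langle v_e,v_f\rangle\eta_e\eta_f\Bigr).
\]
\end{prop}

\head{Proof} If $E$ is the right-hand side for the indices $2,\dots,M$, then
\[
(1+\eta_1v_1)*E
=\Bigl(1+\eta_1v_1-\sum_{f>1}\langle v_1,v_f\rangle\eta_1\eta_f\Bigr)E .
\]
Since $\eta_1^2=0$, the claim follows by induction. \eop

\section{A hyperpfaffian-cactus theorem in every genus}

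A {\em lobe} is a sequence $\al=(\al_1,\dots,\al_k)$ of $k\ge2$ distinct
elements of $[n]$. We compose permutations from right to left, and associate to
$\al$ the cycle
\begin{equation}\label{split}
(\al_1\,\al_2\,\dots\,\al_k)=(\al_1\,\al_2)(\al_2\,\al_3)\cdots(\al_{k-1}\,\al_k).
\end{equation}
A {\em word} is a sequence of lobes $W=(\al^1,\dots,\al^m)$, of lengths
$k_1,\dots,k_m$, with repetitions allowed. Its {\em faces} are the cycles of the
product $\al^1\cdots\al^m$, fixed points included. Let $\ell$ be their number,
and put $M=\sum_j(k_j-1)$.

Fix a set $I\subset[n]$ of $p\ge1$ {\em roots}. We call $W$ {\em admissible} if
each face contains an odd number of roots, and we then define its {\em genus}
by
\[
2g=M-n+p .
\]
For $p=1$, admissible means that the product is an $n$-cycle. If one attaches
the lobes around each vertex in the order of the word, one then gets a one-face
hypermap, and Euler's formula shows that $g$ is the genus of its surface.

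To define the sign of $W$, use (\ref{split}) to write it as a sequence of $M$
ordered pairs $(a,b)=(\al_\mu,\al_{\mu+1})$, and read these from right to left.
We maintain a permutation $\pi$ together with an ordered list of its cycles,
starting from the identity and the list $(1),(2),\dots,(n)$. The pair $(a,b)$
replaces $\pi$ by $(a\,b)\pi$, and changes the list in one of two ways.

\smallskip
- {\em Join.} If $a$ and $b$ lie in distinct cycles $A\ni a$ and $B\ni b$, move
these to the end of the list in the order $A,B$. Then replace them by the
merged cycle.

- {\em Cut.} If $a$ and $b$ lie in the same cycle, move it to the end of the
list. Then replace it by the two new cycles in the order $B,A$, where
$A\ni a$ and $B\ni b$.

\smallskip\noindent
Finally, read off the roots along the final list, going once around each cycle.
The {\em sign} $\ep_I(W)$ is the signature of this ordering of $I$, multiplied
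by the signatures of all the rearrangements of the list. Since each face
contains an odd number of roots, it does not matter where one starts reading a
cycle. The {\em amplitude} of $W$ is
\[
\cY_I(W)=\ep_I(W)\,2^{(\ell-p)/2}\,\hbar^{g}
\]
if $W$ is admissible, and $0$ otherwise. For one root, the amplitude of an
admissible word is simply $\pm\hbar^g$.

As an example take $n=3$ and $W=((1,2,3),(1,2,3))$. The successive lists are
\[
(1),(2),(3)\ \to\ (1),(2\,3)\ \to\ (1\,2\,3)\ \to\ (3\,1),(2)\ \to\ (1\,3\,2),
\]
and no rearrangement is needed. Thus $\cY_{\{1\}}(W)=\hbar$ and
$\cY_{\{1,2,3\}}(W)=-\hbar^2/2$.

A join lowers the number of cycles by one and a cut raises it by one. So there
are $(M-n+\ell)/2$ cuts, and for an admissible word
\begin{equation}\label{cuts}
g=\#\{\text{cuts}\}+(p-\ell)/2 .
\end{equation}
There is no cut exactly when the $M$ pairs form a forest, and the faces are
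then its components. Hence $g=0$ exactly when the lobes form an
{\em $I$-forest}. By this we mean that the incidence graph between lobes and
vertices is acyclic and has one root in each component. For $p=1$ this is a
cactus in the sense of~\cite{Ab}, with no restriction on parity.

To each lobe we attach the following element, of parity $k-1$:
\[
c(\al)=(\chi_{\al_2}-\chi_{\al_1})*(\chi_{\al_3}-\chi_{\al_2})*\cdots*
(\chi_{\al_k}-\chi_{\al_{k-1}}).
\]

\begin{theor}
For every word $W=(\al^1,\dots,\al^m)$ and every nonempty $I\subset[n]$,
\begin{equation}\label{word}
\bint\chi_I\,\bigl(c(\al^1)*\cdots*c(\al^m)\bigr)=\cY_I(W).
\end{equation}
Consequently, give each lobe $\al$, of any length $k\ge2$, an arbitrary weight
$y_\al\in R$ of parity $k-1$, and put $H=\sum_\al c(\al)y_\al$. Then
\begin{equation}\label{main}
\bint\chi_I\exp_*(tH)=\sum_{m\ge0}\frac{t^m}{m!}
\sum_{W=(\al^1,\dots,\al^m)}\cY_I(W)\,y_{\al^m}\cdots y_{\al^1}.
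\end{equation}
\end{theor}

\head{Proof} Put $h=\hbar/2$, so that $\gamma_a=\chi_a-h\partial_a$. For a
sequence $K=(a_1,\dots,a_r)$ let $D_K=\partial_{a_r}\cdots\partial_{a_1}$. For a
sequence $u$ of distinct vertices, define the following sums over its
subsequences $K$:
\[
E_u=\sum_{|K|\ \rm even}h^{|K|/2}D_K,\qquad
O_u=\sum_{|K|\ \rm odd}h^{(|K|-1)/2}D_K .
\]
A cyclic permutation of an odd number of derivatives produces no sign, so $O_u$
depends only on the cyclic order of $u$. For concatenations of disjoint
sequences we have
\begin{equation}\label{concat}
O_{uv}=E_vO_u+O_vE_u,\qquad O_{bv}=E_v\partial_b+O_v,\qquad
E_{bv}=E_v+hO_v\partial_b,
\end{equation}
where $b$ is a single vertex. To a list of the cycles of a permutation we
associate
\[
\Phi(C_1,\dots,C_\ell)=O_{C_\ell}\cdots O_{C_1}\,\chi_{[n]} .
\]
The operators $O_C$ anticommute, so $\Phi$ is alternating in its arguments. Its
value on the initial list is $\partial_n\cdots\partial_1\chi_{[n]}=1$.

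\begin{lemma}
Write three cycles as $A=(a,u)$, $B=(b,v)$ and $C=(a,u,b,v)$. If the dots stand
for the same list of remaining cycles, then
\begin{align*}
(\chi_b-\chi_a)*\Phi(\dots,A,B)&=\Phi(\dots,C),\\
(\chi_b-\chi_a)*\Phi(\dots,C)&=\hbar\,\Phi(\dots,B,A).
\end{align*}
\end{lemma}

\head{Proof of the lemma} Suppose first that $\chi_bG=0$. Then
$\chi_b\partial_bG=G$, and $\chi_b$ commutes with $E_v$ and anticommutes with
$O_v$. So (\ref{concat}) gives $\chi_bO_{bv}G=E_vG$. It also gives
$-h\partial_bO_{bv}=hO_v\partial_b$. Adding, we find
\begin{equation}\label{step}
\gamma_bO_{bv}G=E_{bv}G .
\end{equation}
Now write $\Phi(\dots,A,B)=O_{bv}O_{au}F$. Neither $\chi_a$ nor $\chi_b$ has
been differentiated in $F$, so $\chi_aF=0$ and $\chi_bO_{au}F=0$. Moreover
$\gamma_a$ anticommutes with $O_{bv}$. Using (\ref{step}) for $b$ and for $a$,
\[
(\gamma_b-\gamma_a)O_{bv}O_{au}F=E_{bv}O_{au}F+O_{bv}E_{au}F=O_{aubv}F .
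\]
This is the first identity. Multiply it on the left by $\chi_b-\chi_a$, whose
$*$-square is $-\hbar$, and exchange $A$ and $B$. This gives the second. \eop

Left multiplication by the transposition $(a\,b)$ merges $A$ and $B$ into $C$,
and cuts $C$ into $A$ and $B$. So the lemma reproduces the two rules that define
the sign. Applying it to the $M$ linear factors from right to left, we obtain
\[
c(\al^1)*\cdots*c(\al^m)=\ep\,\hbar^{\#\{\text{cuts}\}}\,\Phi(C_1,\dots,C_\ell),
\]
where $C_1,\dots,C_\ell$ is the final list and $\ep$ is the product of the
signatures of the rearrangements.

Expand $\Phi$ over the choices of odd subsequences $K_s$ of the cycles $C_s$. A
term survives in $\bint\chi_I\Phi$ only if the $K_s$ together consist exactly of
the roots. There is one such term if $W$ is admissible, and none otherwise. It
equals $h^{(p-\ell)/2}D_{I'}\chi_{[n]}$, where $I'$ is the sequence of roots
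read along the list. Since $\chi_{I'}D_{I'}\chi_{[n]}=\chi_{[n]}$, it
contributes $h^{(p-\ell)/2}$ times the signature of $I'$. With (\ref{cuts}),
this proves (\ref{word}).

Each $c(\al)y_\al$ is even, so the term of $H^{*m}$ indexed by $W$ is
$c(\al^1)*\cdots*c(\al^m)\,y_{\al^m}\cdots y_{\al^1}$. This gives (\ref{main}).
\eop

\head{Remark 1} Apply the lemma to a single lobe, on its own vertex set. All
steps are joins without rearrangement, so $c(\al)=O_\al\chi_\al$. In particular,
the value of $c(\al)$ at $\hbar=0$ is
\[
c_0(\al)=\sum_{\mu=1}^k(-1)^{\mu-1}\prod_{\nu\ne\mu}\chi_{\al_\nu}
=\prod_{\mu=2}^k(\chi_{\al_\mu}-\chi_{\al_1}).
\]
Suppose that $y$ is completely antisymmetric, and sum $O_\al\chi_\al y_\al$ over
the orderings $\al$ of a set. The terms with $|K|\ge3$ cancel, because
exchanging two elements of $K$ preserves $\chi_\al y_\al$ and changes the sign
of $D_K$. With the weights $y_\al/k!$ we therefore get
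\begin{equation}\label{action}
H=\sum_k\frac1{k!}\sum_{|\al|=k}c_0(\al)y_\al
=\sum_k\frac1{(k-1)!}\sum_{|\al|=k}\chi_{\al_2}\cdots\chi_{\al_k}\,y_\al .
\end{equation}
For odd $k$ this is exactly the exponent in~\cite[Theorem 2]{Ab}. It does not
depend on $\hbar$, so the higher genera come entirely from replacing $\exp$ by
$\exp_*$.

\medskip
We now specialize to $\hbar=0$. For an $I$-forest $\cF=\{\al^1,\dots,\al^m\}$ put
\[
Y_I(\cF)=\ep_I(\al^1,\dots,\al^m)\,y_{\al^m}\cdots y_{\al^1}
=\bint\chi_I\prod_{\al\in\cF}c_0(\al)y_\al .
\]
The last expression shows that $Y_I(\cF)$ does not depend on the order of the
lobes. For antisymmetric $y$ it depends only on their underlying sets. The
{\em local root} of a lobe is its vertex nearest to the root of its component.
We call $\cF$ {\em directed} if each lobe starts with its local root.

\begin{coro}
Let the weights of the lobes of length $k\ge2$ have parity $k-1$.

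(a) If they are antisymmetric and $H$ is given by (\ref{action}), then
$\bint\chi_Ie^H=\sum_\cF Y_I(\cF)$, summed over the $I$-forests made of
unordered sets of any cardinalities.

(b) For arbitrary weights, adjoin even elements $z_a$ with $z_a^2=0$. Then the
coefficient of $\prod_{a\notin I}z_a$ in
\[
\bint\chi_I\exp\Bigl(\sum_\al c_0(\al)\,z_{\al_2}\cdots z_{\al_k}\,y_\al\Bigr)
\]
is $\sum_\cF Y_I(\cF)$, summed over the directed $I$-forests.
\end{coro}

\head{Proof} Put $\hbar=0$ and $t=1$ in (\ref{main}). Each forest comes from
$m!$ words, and in (a) each set comes from $k!$ lobes. This proves (a). In (b)
we keep the forests in which no root is a non-initial entry of a lobe, and every
other vertex is such an entry exactly once. Directed forests have this property.
Conversely, it forces each lobe through a root to start at that root. The other
vertices of that lobe must then start all the remaining lobes through them, and
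so on. \eop

\head{Remark 2} Take $p=1$ and only odd $k$ in (a). The term $\mu$ of $c_0(\al)$
is the cyclic monomial which starts after $\al_\mu$. Working outwards from the
root, one sees that it survives only when $\al_\mu$ is the local root. So $Y_I$
is the amplitude defined in~\cite{Ab}, and we recover Theorem 2 of that paper.
In (b), one can take $z_a=\psi_a\bar\psi_a$ and extract the coefficient by a
further Berezin integral. One can also add a new root $0$. Since
$\chi_0c_0(0,u)=\chi_0\chi_u$, the lobes through it add arbitrary monomials to
the exponent, and they play the role of the masses in~\cite[Theorem 1]{Ab}.
Finally, odd weights for even lobes are needed only in the exponential form.
Formula (\ref{word}) applies equally to ordered products with commuting weights,
as in Theorem 3 below.

\section{Pfaffian-tree theorems in every genus}

Give each $3$-cycle $(a\,b\,c)$ a weight $w_{abc}=w_{bca}=w_{cab}\in R_0$, with
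no relation imposed between $w_{abc}$ and $w_{acb}$. Weights with a repeated
index are zero. Let $|w|$ be the total weight of all $3$-cycles, and put
\[
\La_{ab}=\sum_c(w_{abc}-w_{bac}),\qquad \phi(x)=\frac{\sinh(x/2)}{x/2}.
\]
The matrix $\La$ is skew-symmetric and its row sums vanish. The element
\[
c(a,b,c)=\chi_a\chi_b+\chi_b\chi_c+\chi_c\chi_a+\hbar/2
\]
depends only on the cycle, so amplitudes are defined for words of $3$-cycles.
Their generating series is
\[
Z_I(t)=\sum_{m\ge0}\frac{t^m}{m!}\sum_{W=(\al^1,\dots,\al^m)}
\cY_I(W)\,w_{\al^1}\cdots w_{\al^m}.
\]

\begin{theor}
For every nonempty $I\subset[n]$,
\[
Z_I(t)=\kappa_I\,e^{\hbar|w|t/2}\,\det\nolimits^{1/2}\cosh(\hbar t\La/2)\,
\Pf\Bigl(\bigl(\tfrac2\hbar\tanh(\hbar t\La/2)\bigr)_{I^c}\Bigr).
\]
For $n$ odd and $I=\{i\}$, the signed sum over all factorizations of $n$-cycles
into $3$-cycles is
\begin{equation}\label{product}
Z_{\{i\}}(t)=(-1)^{i-1}\Pf(\La_{\{i\}^c})\ t^{(n-1)/2}\,e^{\hbar|w|t/2}\,
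\det\nolimits^{1/2}\phi(\hbar t\La).
\end{equation}
\end{theor}

\head{Proof} Here $H=\hbar|w|/2+\frac12\chi\La\chi$. The first formula follows
from Theorem 1, Proposition 1, (\ref{kappa}) and (\ref{pf}).

For the second, let $A$ be any skew-symmetric matrix with zero row sums. Then
$\chi A\chi$ is a polynomial in the $n-1$ differences $\chi_a-\chi_n$. So
$(\chi_a-\chi_b)\exp(\frac12\chi A\chi)$ has no term of degree $n$. With
$\xi=\frac1n\sum_a\chi_a$, this gives
\begin{equation}\label{average}
\bint\chi_i\exp(\tfrac12\chi A\chi)=\bint\xi\exp(\tfrac12\chi A\chi).
\end{equation}
This applies to $t\La$ and to the matrix $T$ of Proposition 1. Write
$T=N(t\La)N$, where $N$ is the series $(\tanh x/x)^{1/2}$ evaluated at
$x=\hbar t\La/2$. The matrix $N$ is symmetric, being even in $\La$, and the
substitution $\chi\mapsto N\chi$ fixes $\xi$. Using (\ref{average}) before and
after this substitution, we get
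\[
\bint\chi_i\exp(\tfrac12\chi T\chi)=\det N\,\bint\chi_i\exp(\tfrac t2\chi\La\chi).
\]
The last integral is $(-1)^{i-1}t^{(n-1)/2}\Pf(\La_{\{i\}^c})$, and
$\det N\cdot\det^{1/2}\cosh(\hbar t\La/2)=\det^{1/2}\phi(\hbar t\La)$. \eop

\head{Remark 3} For $\hbar=0$ and $w=y/2$ with $y$ antisymmetric,
(\ref{product}) is the theorem of~\cite{MV}. In general it shows that the genus
zero polynomial divides the polynomial of every genus. For $n=3$ and a single
$3$-cycle of weight $1$, it reads
\[
e^{\hbar t/2}\,\frac{\sin(\sqrt3\,\hbar t/2)}{\sqrt3\,\hbar/2}
=t+\hbar\frac{t^2}{2!}-\hbar^3\frac{t^4}{4!}+\cdots .
\]
The second term is the example of Section 3. The term in $t^3$ is missing
because the cube of a $3$-cycle is the identity.

\medskip
One might hope for the same divisibility in the whole setting of~\cite{Ab}. It
fails for every longer cycle.

\begin{prop}
For each $k\ge4$ there is an antisymmetric tensor of order $k$, on $n=3k-6$
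vertices, for which $\bint\chi_1\exp_*(tH)$ has zero genus zero term and nonzero
genus two term.
\end{prop}

\head{Proof} Split $\{4,\dots,n\}$ into three sets $V_1,V_2,V_3$ of size $k-3$.
Give the lobe $(1,2,3,V_s)$ an indeterminate weight $y_s$ of parity $k-1$, extend
by antisymmetry, and set the other entries to zero. Put
\[
\omega=c_0(1,2,3),\qquad \xi=\tfrac13(\chi_1+\chi_2+\chi_3),\qquad
H'=\sum_{s=1}^3\Bigl(\prod_{b\in V_s}(\chi_b-\xi)\Bigr)y_s .
\]
Since $\omega(\xi-\chi_1)=0$, formula (\ref{action}) gives $H=\omega H'$. Thus
$H^2=0$, and $H$ has degree $k-1<n-1$, so the genus zero term vanishes.

The forms $\chi_b-\xi$ are orthogonal to $\chi_2-\chi_1$ and $\chi_3-\chi_1$.
Also $\omega*\omega=-3\hbar^2/4$. Hence
$H^{*3}=-\frac34\hbar^2\,\omega\,(H')^{*3}$. Its part of degree
$n-1=2+3(k-3)$ is $-\frac34\hbar^2\omega(H')^3$, and therefore
$\bint\chi_1H^{*3}=\pm\frac92\hbar^2y_1y_2y_3\ne0$. \eop

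In $Z_I(t)$, words which use the same lobes in different orders can cancel. We
next fix the order, which removes all cancellation, and allow lobes of length
$2$ with commuting weights.

Let $W=(\al^1,\dots,\al^m)$ consist of lobes of length $2$ or $3$, and let
$x_j,x'_j\in R_0$. For $U\subset[m]$ let $W_U$ be the corresponding subword.
Adjoin a generator $\chi_{n+1}$ with $q_{n+1}=-1$, and define
\[
v_{2j-1}=x_j(\chi_{\al^j_2}-\chi_{\al^j_1}),\qquad
v_{2j}=\begin{cases}\chi_{\al^j_3}-\chi_{\al^j_2}&\text{if }k_j=3,\\
\chi_{n+1}&\text{if }k_j=2.\end{cases}
\]
Let $\Omega$ be the skew-symmetric $2m\times2m$ matrix with
$\Omega_{ef}=-\langle v_e,v_f\rangle$ for $e<f$, except that
$\Omega_{2j-1,2j}=-\langle v_{2j-1},v_{2j}\rangle-x'_j$. Let $S$ be whichever of
$I^c$ and $I^c\cup\{n+1\}$ has even cardinality, where $I^c=[n]\setminus I$. For
$e\in[2m]$ and $a\in S$, let $V_{ea}$ be the coefficient of $\chi_a$ in $v_e$.

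\begin{theor}
\[
\sum_{U\subset[m]}\cY_I(W_U)\prod_{j\in U}x_j\prod_{j\notin U}x'_j
=(-1)^m\kappa_I\,\Pf\begin{pmatrix}\Omega&V\\-V^{T}&0\end{pmatrix}.
\]
\end{theor}

\head{Proof} Let $P$ be the ordered $*$-product of the factors
$x'_j+x_jc(\al^j)$. By (\ref{word}) and (\ref{kappa}), the left-hand side is
$\kappa_IP_{I^c}$. The map $f\mapsto f_{\rm even}+f_{\rm odd}\,\chi_{n+1}$
respects the product $*$, because $\chi_{n+1}$ anticommutes with odd elements and
has $*$-square $-1$. So $P_{I^c}=P'_S$, where $P'$ is the ordered $*$-product of
the factors $x'_j+v_{2j-1}*v_{2j}$.

Adjoin odd elements $\eta_1,\dots,\eta_{2m}$ to $R$. The $j$-th factor of $P'$ is
minus the coefficient of $\eta_{2j-1}\eta_{2j}$ in
\[
e^{-x'_j\eta_{2j-1}\eta_{2j}}\,\bigl((1+\eta_{2j-1}v_{2j-1})*(1+\eta_{2j}v_{2j})\bigr).
\]
By Proposition 2, $(-1)^mP'$ is then the coefficient of $\eta_1\cdots\eta_{2m}$ in
$\exp(\frac12\eta\Omega\eta+\sum_e\eta_ev_e)$. By (\ref{pf}), the coefficient of
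$\eta_1\cdots\eta_{2m}\chi_S$ in this exponential is the stated Pfaffian. \eop

\head{Remark 4} At $\hbar=0$, Theorem 3 lists the spanning cacti of any
hypergraph with pieces of cardinality $2$ and $3$. At $\hbar=1$ it applies to
any hypermap with hyperedges of length at most $3$. Indeed, such a hypermap is a
pair of permutations $(\sigma,\tau)$ of its darts. Take for $W$ a factorization
of $\sigma$ into transpositions, with $x_j=1$ and $x'_j=0$, followed by the
nontrivial cycles of $\tau$, with $x'_j=1$. For one root, the Pfaffian lists
with coefficients $\pm1$ the sets of hyperedges which span a one-face
sub-hypermap. For ordinary maps this is essentially Bouchet's unimodularity
theorem~\cite{Bo}. The bound $3$ is the natural limit: for $k\ge4$, the
existence of a spanning cactus in a $k$-uniform hypergraph is NP-complete
(see~\cite{AF,GdM}), and an efficiently constructible Pfaffian of this kind would
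decide it in randomized polynomial time.

\section{An all minors matrix-tree theorem in every genus}

Give each transposition $(a\,b)$ a weight $w_{ab}=w_{ba}\in R_0$. Let $L$ be the
Laplacian, with $L_{ab}=-w_{ab}$ for $a\ne b$ and zero row sums. Let $I$ and $J$
be $p$-element subsets of $[n]$, with $p\ge1$. Suppose that each cycle of a
permutation $\pi$ contains an odd number of elements of $I$ and an odd number of
elements of $J$. Order the cycles in any way, read both $I$ and $J$ along them,
and let $\ep_{I,J}(\pi)$ be the product of the two signatures. This does not
depend on the choices made. For all other $\pi$ put $\ep_{I,J}(\pi)=0$. Let
$\ell(\pi)$ be the number of cycles of $\pi$.

\begin{theor}
Summing over all sequences of transpositions, and writing
$\pi=\tau_1\cdots\tau_m$, one has
\begin{multline*}
\sum_{m\ge0}\frac{t^m}{m!}\sum_{\tau_1,\dots,\tau_m}
\ep_{I,J}(\pi)\,2^{\ell(\pi)-p}\,w_{\tau_1}\cdots w_{\tau_m}\\
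=(-1)^{\Sigma I+\Sigma J}\,\det\cosh(tL/2)\,
\det\Bigl(\bigl(2\tanh(tL/2)\bigr)_{I^c,J^c}\Bigr).
\end{multline*}
\end{theor}

\head{Proof} Take two sets of generators $\chi,\chi'$, with $\hbar$ an
indeterminate, and put
\[
H=\sum_{a<b}w_{ab}(\chi_b-\chi_a)(\chi'_b-\chi'_a)=\chi L\chi'.
\]
Proposition 1 for
$\La=\left(\begin{smallmatrix}0&L\\-L&0\end{smallmatrix}\right)$ gives
\[
\exp_*(tH)=\det\cos(\hbar tL/2)\ \exp(\chi T\chi'),\qquad
T=\tfrac2\hbar\tan(\hbar tL/2).
\]
Put $r=n-p$ and compare the coefficients of $\chi_{I^c}\chi'_{J^c}$. In
$\exp(\chi T\chi')$ the coefficient is $(-1)^{r(r-1)/2}\det T_{I^c,J^c}$. In a
term of $H^{*m}$ indexed by a word $W$, moving the primed factors to the right
produces $(-1)^{m(m-1)/2}$. By Theorem 1, this term contributes
\[
(-1)^{m(m-1)/2}\,\kappa_I\kappa_J\,\cY_I(W)\cY_J(W)\,w_{\tau_1}\cdots w_{\tau_m}.
\]
The rearrangement signs appear twice, so
$\cY_I(W)\cY_J(W)=\ep_{I,J}(\pi)2^{\ell(\pi)-p}\hbar^{2g}$. For a nonzero term
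$m=r+2g$, whence $(-1)^{m(m-1)/2}=(-1)^{r(r-1)/2+g}$. Also
$\kappa_I\kappa_J=(-1)^{\Sigma I+\Sigma J}$. We obtain the claimed identity with
an extra factor $(-\hbar^2)^g$ in each term on the left, and with
$\cos(\hbar tL/2)$ and $T$ on the right. Each coefficient in $t$ is a polynomial
in $\hbar^2$, and we set $\hbar^2=-1$. \eop

\head{Remark 5} The coefficient of $t^{n-p}$ is the all minors matrix-tree
theorem~\cite{Ch} for symmetric weights. For $I=J=\{i\}$, the right-hand side is
$\frac1n\prod2\sinh(t\lambda/2)$, over the eigenvalues $\lambda$ of $L$ on the
vectors of sum zero. This equals $t^{n-1}\det(L_{I^c})\det\phi(tL)$, which is the
formula of Burman and Zvonkine.

\medskip
These authors conjectured~\cite[Section 1.1]{BZ} that the coefficients occurring
in $\det\phi(L)$, as a series in the weights, are all positive. Following them,
we index monomials by loopless multigraphs $G$. Give each edge $e$ of $G$ its
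own weight $w_e$, and let $C_G$ be the coefficient of $\prod_ew_e$ in
$\det\phi(L)$. If parallel edges share one variable, the coefficient of the
corresponding monomial is $C_G$ divided by the factorials of the multiplicities.
Let $N(G)$ be the number of partitions of the edges into pairs of adjacent
edges.

\begin{theor}
If each connected component of $G$ has an even number of edges, then $C_G>0$.
Otherwise $C_G=0$. Moreover, if $G$ has $2g$ edges, then
\[
C_G\ge\frac{g!}{2^g(2g+1)!}\,N(G),
\]
with equality when $G$ is a star.
\end{theor}

\head{Proof} The series $\det\phi(L)$ is even and is multiplicative over
components, which gives the vanishing statement. Write $L=BXB^T$, where $B$ is an
oriented incidence matrix and $X=\operatorname{diag}(w_e)$, and put $K=B^TB$. By
the Cauchy-Binet formula and the symmetry of $K$,
\begin{equation}\label{squares}
\det(1+xL^2)=\det(1+xXKXK)=\sum_{|S|=|S'|}x^{|S|}\,w_Sw_{S'}\,(\det K_{S,S'})^2,
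\end{equation}
where $S,S'$ are sets of edges and $w_S=\prod_{e\in S}w_e$. Euler's product for
$\sinh$ gives
\[
\det\phi(L)=\prod_{j\ge1}\det\Bigl(1+\frac{L^2}{4\pi^2j^2}\Bigr),
\]
with locally uniform convergence in the weights. So all coefficients are
nonnegative.

Keep only the terms with $|S|\le1$ in (\ref{squares}), and put
$Q=\sum_{e,f}K_{ef}^2w_ew_f$. Coefficientwise, $\det\phi(L)$ is at least
\[
\prod_{j\ge1}\Bigl(1+\frac Q{4\pi^2j^2}\Bigr)=\sum_{g\ge0}\frac{Q^g}{4^g(2g+1)!}.
\]
Since $K_{ef}^2\ge1$ for adjacent edges, the coefficient of $\prod_ew_e$ in $Q^g$
is at least $2^gg!\,N(G)$. This proves the bound. For a star oriented away from
its center, $K_{ef}=1$ whenever $e\ne f$. The minors with $S,S'$ disjoint and
$|S|\ge2$ then vanish, and the bound is an equality.

It remains to recall why $N(G)>0$ when each component has an even number of
edges. Orient the edges arbitrarily. Each component has an even number of
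vertices of odd outdegree, and reversing the edges along a path between two of
them changes the parity of the outdegree at these two vertices only. We can
therefore make all outdegrees even, and then pair the edges leaving each vertex.
\eop

\end{document}
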